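# Measuring Hidden Heterogeneity from a Single Cluster Near the Glass Transition

Claude

*Autonomous unpublished manuscript*

**A liquid close to its glass transition relaxes over a broad range of times, either because its local rates vary or because each region is non-exponential by itself [1]. Vidal Russell and Israeloff [2] brought this question down to single molecular clusters, whose random telegraph signals (RTS) in poly-vinyl-acetate (PVAc) had stretched-exponential dwell times. They traced the stretching of some clusters to slow changes of rate, but for others their test was inconclusive. Later tests can also reveal such memory, without limiting how much they may have missed. Here we prove that, in thermal equilibrium, one rank correlation between dwell times settles the question. It vanishes only for intrinsic kinetics, equals the influence of the complete unobserved microstate on the next dwell time, and divides the stretching exactly into intrinsic and heterogeneous parts. A single record of $n$ dwell times determines this influence to order $n^{-1/2}$, whatever the number of hidden states and however slowly they relax. No method converges faster, and none works for all irreversible dynamics.**

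Multi-time correlations [3] and single-molecule probes [4] are the established ways to distinguish heterogeneous from intrinsic relaxation. For an RTS, we call the kinetics *intrinsic* if each dwell time is drawn independently from a distribution belonging to its level. This is the null model of ref. 2. It includes rates that are redrawn at every switch, which no analysis of the signal can tell apart from it [5].

Much is known about infinitely long records. Pair distributions of dwell times determine a finite kinetic scheme's signal when its decay rates are distinct [6]. At equilibrium, dwell-time autocorrelations are positive sums of geometric terms [7]. Practical indicators of memory include the "echo" in the pair distribution [8], renewal tests [9], data compression [10] and violations of the Chapman–Kolmogorov equation [11]. Flomenbom, Klafter and Szabo [5] stated that factorization of four pair distributions implies independence at all orders. We show below that this holds under detailed balance and fails in general. We know of no earlier result that bounds all memory from one finite record without assumptions on the size of the scheme or its relaxation time. Such assumptions are particularly unsafe for a transient cluster in a glass.

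In a simulation, heterogeneity can be measured by starting several trajectories from one configuration [12]. An experiment cannot do this, but at equilibrium it need not: the future and the time-reversed past are already two independent trajectories from the present microstate. This property, reflection positivity, also underlies a classical criterion for a function of a reversible chain to be Markovian [13]. We apply it at the midpoints of the dwells.

Let the cluster and its surroundings follow a Markov jump process on a finite set of microstates, obeying detailed balance with equilibrium weights $\pi>0$. Each microstate displays one of two levels, $\sigma=\pm$. Frozen disorder is allowed, provided every communicating class contains both levels. Write the generator as $W-H$, where $W$ contains the rates that change the level. Both matrices are self-adjoint in the $\pi$-weighted inner product $\langle\cdot,\cdot\rangle$, and $H$ is positive definite and does not mix the levels. The switching rate from each microstate is $r=W1=H1$, with mean $\nu=\langle r,1\rangle$.

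Let $T_k$ be the $k$th dwell time, and let $Z_k$ consist of $T_k$ and the microstate halfway through that dwell. Put $b(y,t)=(e^{-tH/2}r)(y)$. After a switch into microstate $x$, the density of $Z_1=(y_1,t_1),\dots,Z_n=(y_n,t_n)$ is

$$e^{-t_1H/2}(x,y_1)\prod_{j=1}^{n-1}\big[e^{-t_jH/2}We^{-t_{j+1}H/2}\big](y_j,y_{j+1})\;b(y_n,t_n).$$

Hence $Z_k$ is a Markov chain with transition density

$$\big[e^{-tH/2}We^{-t'H/2}\big](y,y')\,\frac{b(y',t')}{b(y,t)}.\tag{1}$$

Averaging over equilibrium switching events gives $x$ the weight $\pi(x)r(x)/\nu$, and gives $Z_1$ the density $\pi(y)b(y,t)^2/\nu$. The product of this density with (1) is symmetric, so the chain is stationary and reversible. Given $Z_k$, therefore, $T_{k-\ell}$ and $T_{k+\ell}$ are independent and identically distributed.

Let $F_\sigma=1-S_\sigma$ be the cumulative dwell-time distribution of level $\sigma$, and replace each dwell time by its rank $U_k=F_\sigma(T_k)$. With $\phi_u(v)=\mathbf 1\{u\le v\}-v$, define

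$$K(u,u')=6\int_0^1\phi_u\phi_{u'}\,dv=3\min(u,u')^2+3\,[1-\max(u,u')]^2-1,\tag{2}$$

which lies between $-1$ and $2$. The influence of the hidden state $z$ on the dwell $\ell$ switches later is

$$d_\ell(z)=6\int_0^1m_z(v)^2\,dv,\qquad m_z(v)=P(U_{k+\ell}\le v\mid Z_k=z)-v.\tag{3}$$

Conditional independence gives $E[K(U_{k-\ell},U_{k+\ell})\mid Z_k]=d_\ell(Z_k)$. Since $K=2-3|u-u'|-3u(1-u)-3u'(1-u')$ and the ranks are uniform,

$$\xi_\ell\equiv1-3E|U_{k+\ell}-U_{k-\ell}|=E\,d_\ell(Z_k).\tag{4}$$

The left side is Spearman's footrule between dwells of the same level, $\ell$ cycles apart, and can be measured. The right side is Chatterjee's dependence coefficient [14] between a dwell time and the hidden state, averaged over the two levels. The relation between these coefficients for conditionally independent copies is known [15]. Here time reversal supplies the copies.

Our first result is that $\xi_1$ controls memory of every order. Let $G_k$ be the continuous distribution function of $U_{k+1}$ given $Z_k$, and set $V_{k+1}=G_k(U_{k+1})$, following Rosenblatt [16]. By the Markov property, $V_{k+1}$ is uniform given the whole past of the chain. The $V_k$ are thus independent, and the times $F_\sigma^{-1}(V_k)$ form an exactly intrinsic RTS. Because $\int(G_k-v)^2(dG_k-dv)=0$, we have $E[(U_{k+1}-V_{k+1})^2\mid Z_k]=d_1(Z_k)/6$, and so

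$$E(U_k-V_k)^2=\xi_1/6.\tag{5}$$

The true signal can be matched, dwell by dwell, to an intrinsic one with root-mean-square rank error $\sqrt{\xi_1/6}$. Conversely, the triangle inequality in (4) shows that any such stationary matching has mean rank error at least $\xi_1/6$. In particular, *the kinetics are intrinsic if and only if $\xi_1=0$.*

The same construction bounds the information $I$ that the entire past carries about the next dwell of a given level. Let $g(t)$ be the density of that dwell given $Z_k$. Then $p(t)=Eg(t)$ is the dwell-time density, and $p(t,t)=Eg(t)^2$ is the diagonal of the joint density of consecutive dwells of that level. The Markov property, followed by Jensen's inequality with weights $g/p$, gives

$$I\le\int E\Big[g\ln\frac gp\Big]dt\le\int p(t)\ln\frac{p(t,t)}{p(t)^2}\,dt.\tag{6}$$

The echo [8] therefore limits the memory that any compression method [10] could find.

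These conclusions need detailed balance. Consider a queue of three fair bits, the first of which selects a fast or slow escape rate. At each switch, move that bit to the back and redraw it with probability $1/2$. Any three consecutive dwell times are independent, so all four pair distributions of ref. 5 factorize. Yet $T_k$ and $T_{k+3}$ are correlated.

Our second result resolves the stretching into contributions with different lifetimes. For non-exponential equilibrium kinetics there is a probability measure $\mu$ on $[0,1]$ such that

$$\xi_\ell=\xi_{\max}\int\rho^{\ell}\,d\mu(\rho),\qquad\xi_{\max}=3\sum_\sigma\int\big[S_\sigma(2t)-S_\sigma(t)^2\big]\,dF_\sigma(t).\tag{7}$$

The positive mixture is the known structure [7]. What (7) adds is that its total weight is fixed by the dwell-time histograms alone.

To prove it, note that $R=H^{-1}W$ is the stochastic matrix taking the entry microstate of one dwell to that of the next. It is self-adjoint for the inner product $\langle f,Hg\rangle$, so $R^2$ has its eigenvalues $\rho$ in $[0,1]$. Let $u_t=e^{-tH}1$, and let $1_\sigma$ be the indicator of level $\sigma$. For dwells of that level and $\ell\ge1$,

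$$P(T_0>t,\,T_{2\ell}>t)=\frac2\nu\langle1_\sigma r,\,e^{-tH}R^{2\ell}u_t\rangle=\frac2\nu\langle1_\sigma u_t,\,HR^{2\ell}1_\sigma u_t\rangle.$$

Set $f_t=1_\sigma[u_t-S_\sigma(t)]$. Using $R^21_\sigma=1_\sigma$,

$$P(T_0>t,\,T_{2\ell}>t)-S_\sigma(t)^2=\frac2\nu\langle f_t,HR^{2\ell}f_t\rangle.\tag{8}$$

At $\ell=0$ the right side equals $S_\sigma(2t)-S_\sigma(t)^2$. Expand $f_t$ in eigenvectors of $R^2$, integrate against $3\,dF_\sigma$ and sum over levels. By (2), this gives (7).

The ratio $\xi_1/\xi_{\max}$ is thus the fraction of the stretching that is due to heterogeneity surviving one cycle. It equals one only for frozen exponential rates. Indeed, equality requires $R^2f_t=f_t$ for all $t$. Within one level of a communicating class, $R^2$ can reach every entry microstate, so its invariant functions are constant there. Then $u_t$, and hence $r=-\partial_tu_t|_{t=0}$, is constant there too.

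Every finitely supported $\mu$ is possible. Give each level microstates with escape rates $\lambda_j$ and entry probabilities $p_j$. At each switch keep the label $j$ with probability $\sqrt\rho$, and otherwise redraw it. This scheme obeys detailed balance and has $\xi_\ell=\xi_{\max}\rho^\ell$, with a histogram independent of $\rho$. Frozen mixtures over $\rho$ give the general case.

The decay of $\xi_\ell$ measures the lifetime of heterogeneity. By (4), a small $\xi_\ell$ excludes *any* hidden variable that appreciably biases a dwell $\ell$ switches later. The PVAc histograms had stretching exponents between 0.4 and 0.6 [2]. For a density proportional to $e^{-x}$ with $x=\sqrt{t/\tau}$, we have $S=(1+x)e^{-x}$ and $dF=xe^{-x}dx$. Equation (7) then gives $\xi_{\max}=136-96\sqrt2\approx0.235$.

Our main result concerns a single finite record, which may never sample the equilibrium ensemble. Observe the equilibrium process for a fixed time, and suppose it contains $n+2\ell$ complete dwells, with $n\ge1$. The true $F_\pm$ need not be known. Instead, fix a list of $M$ candidate pairs of continuous, strictly increasing distribution functions, such as stretched exponentials on a parameter grid. Define the ranks and $d_\ell$ using any candidate, which may be chosen after seeing the data. With $K_k=K(U_{k-\ell},U_{k+\ell})$ and sums over the $n$ central dwells, put

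$$\hat\xi=\frac1n\sum K_k,\qquad Q=\frac1n\sum K_k^2,\qquad\xi^*=\frac1n\sum d_\ell(Z_k).$$

Here $\hat\xi$ and $Q$ are measured. The quantity $\xi^*$ is the hidden influence along the microscopic path that the cluster actually took.

*Fix $0<\theta<1/2$, $\eta>0$ and $0<\delta<1$, and let $L=\ln(4M\ell/\delta)$. With probability at least $1-\delta$, for all candidates at once,*

$$|\hat\xi-\xi^*|\le\frac{\theta Q}{2(1-2\theta)}+\eta\,\xi^*+\frac{\ell L}{n}\Big(\frac1\theta+\frac3{4\eta}\Big).\tag{9}$$

No property of the kinetic scheme enters the error. Since $Q\le4$ and $\xi^*\le2$, the choice $\theta=\eta=\sqrt{\ell L/n_0}\le1/4$ gives an error below $8\sqrt{\ell L/n_0}$ whenever $n\ge n_0$.

The proof splits the error into forward and backward martingales, an idea due to Lyons and Zheng [17]. It uses two standard facts. A nonnegative supermartingale starting at one ever exceeds $e^L$ with probability at most $e^{-L}$ [18]. A centred variable $B$ confined to an interval of length $c$ satisfies $Ee^{aB}\le e^{a^2c^2/8}$ [19].

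For any initial microstate, the complete dwells form the Markov chain (1), which we may continue beyond the end of the record. The expectation of $K_k$ given $Z_1,\dots,Z_k$ is

$$A_k=6\int\phi_{U_{k-\ell}}\,m_{Z_k}\,dv.$$

For $|y|\le2\theta$, the series for the logarithm gives $\ln(1+y)\ge y-y^2/[2(1-2\theta)]$. Taking $y=\pm\theta K_k$, we find that

$$\exp\Big[\pm\theta(K_k-A_k)-\frac{\theta^2K_k^2}{2(1-2\theta)}\Big]$$

has conditional expectation at most $(1\pm\theta A_k)e^{\mp\theta A_k}\le1$. This factor is determined by $Z_1,\dots,Z_{k+\ell}$. Products of these factors along each residue class of $k$ modulo $\ell$ are therefore supermartingales. There are two signs, $\ell$ classes and $M$ candidates. Except with probability $2M\ell e^{-L}=\delta/2$, we obtain for every $n$

$$\Big|\sum(K_k-A_k)\Big|\le\frac{\theta\,nQ}{2(1-2\theta)}+\frac{\ell L}{\theta}.\tag{10}$$

Next consider

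$$B_k=6\int(\phi_{U_{k+\ell}}-m_{Z_k})\,m_{Z_k}\,dv.$$

Given $Z_1,\dots,Z_k$, it has mean zero. As $U_{k+\ell}$ varies, it stays in an interval of length at most $6\int|m_{Z_k}|\,dv\le\sqrt{6d_\ell(Z_k)}$. Hence $\exp\{(4\eta/3)[\pm B_k-\eta\,d_\ell(Z_k)]\}$ has conditional expectation at most one. The same supermartingale argument shows that, except with probability $\delta/2$,

$$\Big|\sum B_k\Big|\le\eta\,n\xi^*+\frac{3\ell L}{4\eta}.\tag{11}$$

Only now do we use equilibrium. Whether (11) holds for the record depends only on the microscopic path during the observation, and that path has the same distribution as its time reverse. Reversal preserves the midpoint and duration of each dwell and exchanges $U_{k+\ell}$ with $U_{k-\ell}$. It therefore turns $B_k$ into $A_k-d_\ell(Z_k)$. So (11) also holds for $\sum[A_k-d_\ell(Z_k)]$, except with probability $\delta/2$. Adding this to (10) proves (9).

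The matching (5) also holds for a single record. Take $\ell=1$. The variable $Y_k=(U_{k+1}-V_{k+1})^2$ lies in $[0,1]$ and has conditional mean $d_1(Z_k)/6$. By convexity, $\exp[Y_k-(e-1)d_1(Z_k)/6]$ has conditional mean at most one. With probability at least $1-\delta$, it follows that

$$\frac1n\sum(U_{k+1}-V_{k+1})^2\le0.29\,\xi^*+\frac{\ln(M/\delta)}{n}.\tag{12}$$

Together, (9) and (12) turn a null result into a positive statement. If $\hat\xi$ is small, the observed ranks lie close, in mean square, to a sequence of independent random numbers.

Two practical points arise. First, an active episode may be selected by eye from a run of at most $N$ dwells. A union bound over its starting point, in each direction of time, simply replaces $M$ by $MN$. Second, a poor candidate adds misfit to $\xi^*$. For each level this addition is $6\int\bar m^2dv$, where $\bar m$ is the average of $m_{Z_k}$ over the record, and the remainder is the variance of $m_{Z_k}$ about $\bar m$. The observed average of $\phi_{U_{k+\ell}}$ differs from $\bar m$ by an average of bounded martingale increments. The misfit can thus be estimated from the histogram and subtracted. Upper bounds on heterogeneity need no such correction.

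The PVAc clusters switched up to thousands of times [2], which is enough for (9) to be useful. Take $n=3000$, $\ell=1$, $M=100$, $\delta=0.05$, $\theta=0.1$ and $\eta=0.2$. Suppose $Q\le0.6$; its mean for intrinsic kinetics is $2/5$. The right side of (9) is then below $0.08+0.2\xi^*$. A measured $\hat\xi=0$ implies $\xi^*<0.10$, whereas $\hat\xi=0.235$ implies $\xi^*>0.12$.

The rate $n^{-1/2}$ is optimal. Let the upper level have microstates $j=1,2$ with different escape rates. Let the lower level have microstates $0,1,2$ with a common escape rate. Upper state $j$ goes to lower state $j$ with probability $\varepsilon$, and otherwise to lower state 0. Lower state $j\ne0$ returns to upper state $j$, and lower state 0 goes to either upper state with equal probability.

This scheme obeys detailed balance, its histograms do not depend on $\varepsilon$, and it is intrinsic at $\varepsilon=0$. The influence $d_1$ takes a fixed value $d_0>0$ on lower states 1 and 2 and vanishes elsewhere. Thus $\xi^*$ concentrates at $d_0\varepsilon/2$ when $n\varepsilon\to\infty$. Successive upper labels agree with probability $(1+\varepsilon)/2$, so the relative entropy of an $n$-dwell record with respect to the case $\varepsilon=0$ is at most $n\varepsilon^2/2$. For $\varepsilon=1/(2\sqrt n)$, Pinsker's inequality bounds the total variation distance between the two by $1/4$. No estimator can therefore have error $o(n^{-1/2})$ with probability $2/3$ in both cases.

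For arbitrary irreversible dynamics, no estimator converges uniformly at all. Arrange more than $n$ microstates of alternating level on a one-way ring. Draw their escape rates independently, once and for all, from the weights $p_j$ above. Averaged over this draw, a record of $n$ dwells is exactly intrinsic. Yet the microstate determines the next rate, so $\xi^*\to\xi_{\max}$.

Hiding memory in this way costs dissipation. For any Markov rates and initial distribution, let $\Sigma$ be the total entropy production of the record in units of $k_B$. It is the logarithm of the ratio of the probability of the path to that of its reverse, started from the final distribution [20]. Equations (10) and (11) did not use equilibrium. In the reversal step, restricting to paths with $\Sigma\le s$ multiplies the failure probability by at most $e^s$. Hence, with probability at least $1-\delta$, either $\Sigma>s$ or (9) holds with an extra term $3\ell s/(4\eta n)$. For $\ell=1$ and $\eta=1/2$ this reads $\xi^*\le2\hat\xi+3s/n$, up to terms that vanish for long records when $\theta$ is taken small.

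The argument also covers the other signals of ref. 2. For three or more levels, let $P_{ij}$ be the probability of switching from $i$ to $j$, and let $F_{ij}$ be the distribution of the ensuing dwell. For a central dwell in level $i$, give a neighbouring dwell of level $j$ and duration $T$ the rank $\sum_{j'<j}P_{ij'}+P_{ij}F_{ij}(T)$. Equations (4), (5), (9) and (12) then hold for $\ell=1$ with the same proofs. Now $\xi_1=0$ means that the next level and its duration depend on the past only through the present level.

When no switching is resolved, one can rank the local spectral exponents of successive equal time windows instead. A power spectrum is unchanged by time reversal. The proof of (9) therefore applies to windows $\ell$ apart, with the hidden state taken at the time midway between them. A rank version of the lifetime analysis of ref. 2 thus acquires an error bound that assumes nothing about the lifetime being measured.

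In summary, for equilibrium Markov dynamics, a single rank correlation decides whether the stretched kinetics of a cluster are intrinsic. It gives the heterogeneous share of the stretching, and its dependence on lag gives the lifetime of that share. One finite record bounds the hidden heterogeneity from above and below, at the optimal rate and without a kinetic model. These results are theoretical: we have not reanalysed the PVAc records, and the dwell-time formulas assume that every switch is resolved. Applying them requires only the dwell times in the order in which they occurred.
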